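\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Iqm}{\mathfrak{m}^{[q^m]}}
\newcommand{\Ipm}{\mathfrak{m}^{[p^m]}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
Drescher and Shepler found the Hilbert series of the invariants in a
polynomial ring modulo a Frobenius power of the irrelevant ideal for
two families of groups fixing a hyperplane: full pointwise stabilizers
over any finite field, and all such groups over a prime field. We give
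one short proof of both formulas. It sorts invariants by their order
of vanishing along the hyperplane and compares a single coefficient.
The method also gives a basis, and it extends to every group fixing a
hyperplane over a finite field.
\end{abstract}

\title[Lowest terms of invariants mod Frobenius powers]
{Lowest terms of invariants mod Frobenius powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lewis, Reiner, and Stanton~\cite{LRS} proposed in 2017 a formula for
the Hilbert series of the $\GL_n(\FF_q)$-invariants in $S/\Iqm$, where
\[
S=\FF_q[x_1,\ldots,x_n]
\qquad\text{and}\qquad
\Iqm=(x_1^{q^m},\ldots,x_n^{q^m}).
\]
Here $q$ is a power of a prime $p$, and we take $m\geq 1$, the case
$m=0$ being trivial. Drescher and Shepler~\cite{DS} established a
local version, for groups that fix a hyperplane of $V=\FF_q^n$
pointwise. We give a short proof of their two main results. The first
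concerns the full pointwise stabilizer $\GL_n(\FF_q)_H$ of a
hyperplane $H$.

\begin{theorem}[{\cite[Theorem~1.1]{DS}}]\label{thm:full}
Let $H$ be a hyperplane in $\FF_q^n$ and let $G=\GL_n(\FF_q)_H$. Then
\[
\Hilb\big((S/\Iqm)^G,\,t\big)
=\big([q^{m-1}]_{t^q}\big)^{n-1}\qbin{m}{1}{q,t}
+t^{q^m-1}\big([q^m]_t\big)^{n-1}\qbin{m}{0}{q,t}.
\]
\end{theorem}

\noindent
The notation is that of~\cite{RS}:
\[
[r]_t=\frac{1-t^r}{1-t}
\qquad\text{and}\qquad
\qbin{m}{k}{q,t}=\prod_{i=0}^{k-1}\frac{1-t^{q^m-q^i}}{1-t^{q^k-q^i}}.
\]
The second result covers all subgroups of the stabilizer when $q=p$.

\begin{theorem}[{\cite[Theorem~8.1]{DS}}]\label{thm:prime}
Let $G\subset\GL_n(\FF_p)$ fix a hyperplane pointwise. Let $\ell$ be
the dimension of its transvection root space and $e$ the largest order
of a semisimple element of $G$. Then
\[
\Hilb\big((S/\Ipm)^G,\,t\big)
=\big([p^{m-1}]_{t^p}\big)^{\ell}\big([p^m]_t\big)^{n-1-\ell}\,
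\frac{1-t^{p^m-1}}{1-t^e}
+t^{p^m-1}\big([p^m]_t\big)^{n-1}.
\]
\end{theorem}

The proof expands an invariant in powers of the linear form $y$
defining the hyperplane and asks what the lowest term can be. The
coefficient of $y^{q^m-1}$ is unrestricted. Every other lowest term is
already the lowest term of an invariant polynomial. These two cases
give the two summands in each formula. The argument uses only the
binomial theorem and linear algebra.

\begin{example}\label{ex:intro}
Take $q=3$, $n=m=2$, and $G=\GL_2(\FF_3)_H$ with $H=\ker y$. We will
see that the invariants in $\FF_3[x,y]/(x^9,y^9)$ have as a basis
\[
(x^3-xy^2)^c\,y^b\quad(0\le c\le 2,\ \ b=0,2,4,6)
\qquad\text{and}\qquad
x^ay^8\quad(0\le a\le 8).
\]
Their Hilbert series is $(1+t^3+t^6)(1+t^2+t^4+t^6)+t^8\,[9]_t$.
\end{example}

\subsection*{Outline}
Section~\ref{sec:motivation} describes earlier work and what we take
from it. Section~\ref{sec:groups} chooses coordinates, and
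Section~\ref{sec:lowest} finds the lowest terms of invariants.
Section~\ref{sec:series} reads off Theorems~\ref{thm:full}
and~\ref{thm:prime}, along with a basis and an orbit count.
Section~\ref{sec:general} is a supplement, not needed for those
theorems. It gives the Hilbert series for every group fixing a
hyperplane over $\FF_q$, a case left open in~\cite{DS}.

\section{Motivation and earlier work}\label{sec:motivation}

\subsection*{The conjecture and its local version}
The formula proposed in~\cite{LRS}, as an analogue of the
$q$-Fuss--Catalan numbers, is
\[
\Hilb\big((S/\Iqm)^{\GL_n(\FF_q)},\,t\big)
=\sum_{k=0}^{\min(n,m)}t^{(n-k)(q^m-q^k)}\qbin{m}{k}{q,t}.
\]
The only earlier proof of the local version known to us is that
of~\cite{DS}. It finds a Gr\"obner basis for $S^G\cap\Ipm$ through an
induction on base $p$ digits, and computes the Hilbert series of
$S^G/(S^G\cap\Ipm)$ from a chain of exact sequences. It then
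constructs a complement to this space in $(S/\Ipm)^G$ and proves that
the sum is direct. Finally it adapts these steps to $\FF_q$. We never
need to know which invariant polynomials lie in $\Iqm$, so all of
these steps disappear. In exchange, we do not recover the Gr\"obner
basis.

\subsection*{Sources of the method}
The two ingredients of our proof have been used before. The first is
to apply a transvection to a monomial and examine the coefficient
indexed by the largest power of $p$ dividing an exponent. This appears
in Goyal~\cite[Section~2]{Goyal} and, for lexicographic leading
monomials, in~\cite[Lemmas~6.2 and~9.6]{DS}.

The second is to study the terms of lowest degree in one variable. We
take this from Ha, Hai, and Nghia~\cite[Section~5]{HHN}, whose proof
of the parabolic conjecture of~\cite{LRS} for the Borel subgroup is
the work closest in method to ours. The dichotomy in
Proposition~\ref{prop:lowest}, between the exponent $q^m-1$ and the
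smaller exponents, whose coefficients are $q$-th powers, also
underlies their recursive basis. Hoang~\cite{Hoang} adapts their
argument to the unitriangular group over $\FF_p$. For the Borel
subgroup, producing invariants with prescribed lowest terms takes
substantial work. Our observation is that for groups fixing a
hyperplane these invariants can be written down at once, so that the
dichotomy is the whole proof. No result from these papers is assumed
below.

\section{Groups fixing a hyperplane}\label{sec:groups}

Let $G\subset\GL_n(\FF_q)$ fix the hyperplane $H=\ker y$ pointwise,
where $y\in V^*$. We recall the standard description of $G$;
compare~\cite[Section~3]{DS}. Each $g\in G$ has the form
\[
g(v)=v+y(v)\,\alpha_g
\qquad\text{with } \alpha_g\in V \text{ and } \det g=1+y(\alpha_g).
\]
The map $g\mapsto\alpha_g$ identifies $K=\{g\in G:\det g=1\}$ with an
additive subgroup $W$ of $H$, the \emph{transvection root space}. The
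group $\det(G)$ is cyclic of some order $e$ dividing $q-1$. Choose
$s\in G$ whose determinant generates it, with $s=1$ if $e=1$. Then $s$
has an eigenvector $v_n\notin H$, namely $\alpha_s$ if $e>1$. Hence
$s$ has order $e$ and $G=K\rtimes\langle s\rangle$. As $K$ is a
$p$-group, $e$ is also the largest order of a semisimple element of
$G$.

\subsection*{Coordinates}
The ideal $\Iqm$ is generated by the $q^m$-th powers of all linear
forms, so we may change variables freely. Take $x_n=y$, and let
$x_1,\ldots,x_{n-1}$ be any basis of the linear forms vanishing at
$v_n$. These are coordinates on $H$. Now $s$ fixes
$x_1,\ldots,x_{n-1}$ and multiplies $y$ by a primitive $e$-th root of
unity $\omega$, while $K$ acts by the substitutions
\[
\tau_w:\quad x_i\mapsto x_i+w_i\,y\ \ (i<n),\quad y\mapsto y,
\qquad\text{for } w=(w_1,\ldots,w_{n-1})\in W.
\]

\subsection*{Basic invariants}
The groups in Theorems~\ref{thm:full} and~\ref{thm:prime} share the
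following property:
\begin{equation}\label{eq:hyp}
W\text{ is an $\FF_q$-subspace of $H$,}
\qquad\text{and}\qquad e\geq q/p.
\end{equation}
Indeed, $W=H$ and $e=q-1$ for the full stabilizer, and both conditions
are automatic when $q=p$. Under~\eqref{eq:hyp}, set
$\ell=\dim_{\FF_q}W$ and choose the coordinates so that
$W=\FF_q^{\,\ell}\times 0$. Since $c^q=c$ for all $c\in\FF_q$, the
group $G$ fixes $y^e$ and the polynomials
\[
f_i=x_i^q-x_i\,y^{q-1}\quad(1\le i\le\ell),
\qquad\qquad
f_i=x_i\quad(\ell<i<n).
\]

\section{Lowest terms of invariants}\label{sec:lowest}

Set $N=q^m$, so that $e$ divides $N-1$, and write
\[
Q=S/\Iqm=R[y]/(y^N)
\qquad\text{for}\qquad
R=\FF_q[x_1,\ldots,x_{n-1}]/(x_1^N,\ldots,x_{n-1}^N).
\]
The monomials $x^a=x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}$ with all $a_i<N$
form a basis of $R$. For $0\le b<N$, let $L_b\subset R$ be the graded
space of coefficients of $y^b$ in the invariants divisible by $y^b$.
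Up to a shift in degree by $b$, it is the quotient
$(Q^G\cap y^bQ)/(Q^G\cap y^{b+1}Q)$. Therefore
\begin{equation}\label{eq:sum}
\Hilb(Q^G,t)=\sum_{b=0}^{N-1}t^b\,\Hilb(L_b,t).
\end{equation}

\begin{prop}\label{prop:lowest}
Suppose $G$ satisfies~\eqref{eq:hyp}. Let $R'\subset R$ be the span of
the monomials $x^a$ with $a_1,\ldots,a_\ell$ all divisible by $q$.
Then
\[
L_b=\begin{cases}
0 & \text{if } e\nmid b,\\
R & \text{if } b=N-1,\\
R' & \text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
As $s$ multiplies $x^ay^j$ by $\omega^j$, only powers of $y^e$ occur
in an invariant. This gives the first case. Every element of
$R\,y^{N-1}$ is fixed by $s$ because $e\mid N-1$, and by $K$ because
$y^N=0$. This gives the second.

Now let $e\mid b$ and $b<N-1$, so that $b+e\le N-1$. Since
$f_i\equiv x_i^q \bmod y$ for $i\le\ell$, the invariants
$f_1^{c_1}\cdots f_{n-1}^{c_{n-1}}y^b$ show that $R'\subset L_b$.

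Conversely, any invariant divisible by $y^b$ has the form
$h=u\,y^b+h'\,y^{b+e}$ with $u\in R$ and $h'\in Q$. Suppose $u$ has a
nonzero term $\gamma x^a$ with $q\nmid a_i$ for some $i\le\ell$. Let
$k$ be the largest power of $p$ dividing $a_i$, so that
$k\le q/p\le e$. Apply the transvection $\tau\in K$ that sends $x_i$
to $x_i+y$ and fixes the other variables. As $y$ divides
$\tau h'-h'$,
\[
0=\tau h-h\equiv(\tau u-u)\,y^b \mod y^{b+k+1}.
\]
The monomial $(x^a/x_i^k)\,y^{b+k}$ is nonzero in $Q$ because $b+k<N$.
On the right side it arises only from the term $\gamma x^a$ of $u$.
Since $(x_i+y)^{a_i}=(x_i^k+y^k)^{a_i/k}$, its coefficient there is
$\gamma\cdot(a_i/k)\neq0$, a contradiction. Thus $u\in R'$.
\end{proof}

\section{Hilbert series and orbits}\label{sec:series}

We continue to assume~\eqref{eq:hyp}.

\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:prime}]
In~\eqref{eq:sum}, the space $R'$ occurs for $b=0,e,\ldots,N-1-e$, and
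$R$ occurs for $b=N-1$. Counting monomials in these two spaces gives
\begin{equation}\label{eq:series}
\Hilb(Q^G,t)
=\big([q^{m-1}]_{t^q}\big)^{\ell}\big([q^m]_t\big)^{n-1-\ell}\,
\frac{1-t^{q^m-1}}{1-t^e}
+t^{q^m-1}\big([q^m]_t\big)^{n-1}.
\end{equation}
For $\ell=n-1$ and $e=q-1$ this is Theorem~\ref{thm:full}. For $q=p$
it is Theorem~\ref{thm:prime}.
\end{proof}

The invariants used in Proposition~\ref{prop:lowest} lift the monomial
bases of the spaces $L_b$. We thus obtain a basis, of which
Example~\ref{ex:intro} is an instance.

\begin{cor}
The space $Q^G$ has a basis consisting of the monomials $x^ay^{N-1}$
with all $a_i<N$, together with the products
$f_1^{c_1}\cdots f_{n-1}^{c_{n-1}}y^b$ with $b=0,e,\ldots,N-1-e$ and
$c_i\deg f_i<N$ for all $i$.
\end{cor}

\subsection*{Orbits}
Any group $G$ fixing $H$ pointwise also acts on $(\FF_{q^m})^n$. The
formula $g(v)=v+y(v)\alpha_g$ shows that it fixes the $N^{n-1}$ points
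with $y=0$ and acts freely on the rest. The number of orbits is
therefore
\begin{equation}\label{eq:orbits}
N^{n-1}+\frac{N-1}{e}\cdot\frac{N^{n-1}}{|W|}\,.
\end{equation}
This is the value of~\eqref{eq:series} at $t=1$, which recovers the
orbit counts of~\cite[Section~9]{DS}.

\begin{cor}
For the groups in Theorems~\ref{thm:full} and~\ref{thm:prime}, the
dimension of $Q^G$ is the number of $G$-orbits in $(\FF_{q^m})^n$.
\end{cor}

\section{Hilbert series for arbitrary subgroups over $\FF_q$}
\label{sec:general}

We now drop~\eqref{eq:hyp}, so $G$ is any subgroup of
$\GL_n(\FF_q)_H$ and $W$ is only an additive group. We first need
replacements for the $f_i$. The existence of such invariants goes back
to Landweber and Stong~\cite{LS}, who showed that $S^G$ is a
polynomial ring; see also~\cite{HS}. We prove the version that we use.
An \emph{additive polynomial} on $H$ is a linear combination of the
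powers $x_i^{p^j}$, a notion independent of the coordinates.

\begin{lemma}\label{lem:W}
There are coordinates $x_1,\ldots,x_{n-1}$ on $H$ and powers
$d_1,\ldots,d_{n-1}$ of $p$ with product $|W|$ such that, for each
$i$,
\begin{enumerate}
\item[(a)] some additive polynomial
$\varphi_i=x_i^{d_i}+(\text{terms of lower degree})$ vanishes on $W$;
\item[(b)] if $k<d_i$, then $x_i^k$ does not occur in any polynomial
of degree at most $k$ that vanishes on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_j$ be the space of $\lambda\in H^*$ such that $\lambda^{p^j}$
agrees on $W$ with an additive polynomial of degree less than $p^j$.
Taking $p$-th powers shows that $U_j\subset U_{j+1}$, and $U_j=H^*$
when $p^j=q$. Choose a basis $x_1,\ldots,x_{n-1}$ of $H^*$ containing
a basis of each $U_j$. Set $d_i=p^j$ for the least $j$ with
$x_i\in U_j$. Then (a) holds.

The functions $x_i^{p^j}$ with $p^j<d_i$ are linearly independent on
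$W$. Otherwise the terms of top degree $p^j$ in a relation would sum
to $\lambda^{p^j}$, for some nonzero $\lambda\in U_j$ in the span of
the $x_i$ outside $U_j$. The additive maps $W\to\FF_q$ form a space of
dimension $\log_p|W|$, so $\prod_i d_i\le|W|$.

Call $x^a$ \emph{standard} if $a_i<d_i$ for all $i$. By (a), each
nonstandard monomial agrees on $W$ with a polynomial of lower degree,
and so with a combination of standard monomials of lower degree. Hence
the standard monomials span the space of functions $W\to\FF_q$. There
are $\prod_i d_i\le|W|$ of them, so equality holds and they form a
basis. Rewriting a polynomial of degree at most $k<d_i$ in this basis
does not change the coefficient of $x_i^k$, which gives (b).
\end{proof}

We use these coordinates from now on. For $0\le b<N$, let $r_b$ be the
least power of $p$ with $r_b\geq N-b$, and set
$d_{i,b}=\min(d_i,r_b)$.

\begin{theorem}\label{thm:general}
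For every group $G\subset\GL_n(\FF_q)$ fixing a hyperplane pointwise,
\[
\Hilb\big((S/\Iqm)^G,\,t\big)
=\sum_{\substack{0\le b<q^m\\ e\mid b}}
t^b\ \prod_{i=1}^{n-1}\frac{1-t^{q^m}}{1-t^{d_{i,b}}}\,.
\]
\end{theorem}

\begin{proof}
As before, $L_b=0$ unless $e\mid b$. By~\eqref{eq:sum}, it suffices to
show for $e\mid b$ that $L_b$ is the span of the $x^a$ with
$d_{i,b}\mid a_i$ for all $i$.

If $d_i\le r_b$, let $z_i=y^{d_i}\varphi_i(x_1/y,\ldots,x_{n-1}/y)$.
This polynomial is fixed by $K$, since $\varphi_i$ is additive and
vanishes on $W$. If $d_i>r_b$, let $z_i=x_i^{r_b}$, which is fixed by
$K$ modulo $y^{N-b}$. In both cases $z_i\equiv x_i^{d_{i,b}}\bmod y$.
Each product $z_1^{c_1}\cdots z_{n-1}^{c_{n-1}}y^b$ is then
$K$-invariant in $Q$. Its average over $\langle s\rangle$ is
$G$-invariant, is divisible by $y^b$, and has the same coefficient of
$y^b$. So $L_b$ contains the stated monomials.

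Conversely, suppose $h\in Q^G\cap y^bQ$ has a nonzero term
$\gamma x^ay^b$ with $d_{i,b}\nmid a_i$ for some $i$. Let $k$ be the
largest power of $p$ dividing $a_i$. Then $k<d_i$ and $k<r_b$, and the
latter means $b+k<N$. The coefficient of $(x^a/x_i^k)\,y^{b+k}$ in
$\tau_wh-h$ is a polynomial $P(w)$ that vanishes on $W$. A term of $h$
of degree $j$ in $y$ contributes to $P$ only in degree $b+k-j\le k$.
The monomial $w_i^k$ arises only from $\gamma x^ay^b$, with
coefficient $\gamma\cdot(a_i/k)\ne0$. This contradicts
Lemma~\ref{lem:W}(b).
\end{proof}

\begin{remark}
Letting $m\to\infty$ gives
$\Hilb(S^G,t)=(1-t^e)^{-1}\prod_i(1-t^{d_i})^{-1}$. Thus
$d_1,\ldots,d_{n-1},e$ are the degrees of the basic invariants of $G$.
\end{remark}

It was suggested in~\cite[Section~9]{DS} that the dimension of $Q^G$
might count orbits for all reflection groups. This can fail even when
there is only one reflecting hyperplane.

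\begin{cor}
Let $G\subset\GL_n(\FF_q)$ fix a hyperplane pointwise. The dimension
of $Q^G$ is at least the number of $G$-orbits in $(\FF_{q^m})^n$, with
equality exactly when $d_i\le pe$ for all $i$.
\end{cor}

\begin{proof}
Set $t=1$ in Theorem~\ref{thm:general} and compare
with~\eqref{eq:orbits}. The summand for $b=N-1$ is $N^{n-1}$. Each of
the other $(N-1)/e$ summands is at least $N^{n-1}/|W|$, with equality
exactly when $d_i\le r_b$ for all $i$. The smallest of these $r_b$
occurs for $b=N-1-e$, and is the least power of $p$ exceeding $e$. A
power $d_i$ of $p$ is at most this number exactly when $d_i\le pe$.
\end{proof}

\begin{example}
Let $G\subset\GL_2(\FF_4)$ consist of the four maps $x\mapsto x+cy$,
$y\mapsto y$ with $c\in\FF_4$, and let $m=1$. Here $e=1$ and $d_1=4$.
The invariants in $\FF_4[x,y]/(x^4,y^4)$ have basis
\[
1,\quad y,\quad y^2,\quad x^2y^2,\quad
y^3,\quad xy^3,\quad x^2y^3,\quad x^3y^3.
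\]
Their dimension is $8$, while $G$ has $7$ orbits in $\FF_4^2$.
\end{example}

\end{document}
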